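\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Hn{\mathcal{H}^{n-1}}
\newcommand\Ln{\mathcal{L}^n}
\newcommand\calP{\mathcal{P}}
\newcommand\calT{\mathcal{T}}
\newcommand\eps{\varepsilon}
\newcommand\res{\,\llcorner\,}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large Piecewise affine approximation in $GSBD$:\\[1mm]
cohesive energies and non-interpenetration}\\[5mm]
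Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.85\textwidth}
In cohesive models of linearly elastic fracture, a displacement with finite energy need not be integrable, and its jump set may have infinite area. We show that every function in $GSBD(\Omega)$ with strain in $L^p$, $p\in[1,\infty)$, and with finite surface energy for a continuous, nondecreasing, subadditive density is a limit of piecewise affine functions. The strains converge in $L^p$ and the surface energy of the difference tends to zero. For brittle energies in dimension $n\ge3$, the approximating functions can be chosen to preserve the constraint $[u]\cdot\nu_u\ge0$. An example shows that this fails for $n=2$. The construction rests on a finite element interpolation whose nodal values are extrapolated from shifted lattice points.
\end{minipage}
\end{center}

\section{Introduction}

Variational models of fracture in linearized elasticity assign to a displacement $u:\Omega\subset\R^n\to\R^n$ an energy of the form
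\begin{equation}\label{energy}
\int_\Omega f(e(u))\,dx+\int_{J_u}\varphi(x,u^+,u^-,\nu_u)\,d\Hn .
\end{equation}
Here $e(u)$ is the strain, $f$ has $p$-growth, and $J_u$ is the jump set, with normal $\nu_u$ and traces $u^\pm$. In Griffith's model $\varphi$ is constant \cite{FM}. In cohesive models it vanishes with the opening $[u]=u^+-u^-$, a typical example being $|[u]|^\alpha\wedge1$ with $\alpha\in(0,1]$. Such a density bounds neither the area of $J_u$ nor the integral of $|[u]|$. The natural setting is then Dal Maso's space $GSBD(\Omega)$ \cite{DM}. Upper bounds in relaxation and $\Gamma$-convergence are usually proved for simple displacements first, so one needs to know that these are dense in energy.

For jump sets of finite area the picture is well developed. After the result of Cortesani and Toader for $SBV^p$ \cite{CT}, density was proved by Chambolle in $SBD^2\cap L^2$ \cite{Ch} and by Iurlano in $GSBD^2\cap L^2$ \cite{Iu}. Conti, Focardi and Iurlano \cite[Theorem 3.1]{CFI}, whose work is our starting point, treated $GSBD^p\cap L^p$ for all $p>1$ using piecewise affine finite elements. The integrability of $u$ was removed by Friedrich for $n=p=2$ \cite{Fr}, and by Chambolle and Crismale in general \cite{CC}.

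Less is known if $\Hn(J_u)=\infty$. Crismale \cite{Cr} approximated $SBD$ functions in the $BD$ norm, extending the $SBV$ results of De Philippis, Fusco and Pratelli \cite{DFP}. This requires $[u]$ to be integrable, and it does not control densities such as $|[u]|^\alpha$ with $\alpha<1$. General subadditive densities were treated by Conti, Focardi and Iurlano \cite{CFI2} in $SBV$ and $GSBV$, where the full gradient is controlled and truncation is available. We are not aware of a corresponding result for the symmetrized gradient.

Our main result, Theorem \ref{main}, provides one. It holds for every $p\ge1$ and every continuous, nondecreasing, subadditive density, with no assumption on the integrability of $u$ or on the area of $J_u$. In particular it applies to every function in $GSBD(\Omega)$. The proof uses no reflection and no Korn inequality for functions with small jump set.

We then turn to the linearized non-interpenetration condition
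\begin{equation}\label{contact}
[u]\cdot\nu_u\ge0\qquad\Hn\text{-a.e. on }J_u ,
\end{equation}
which the constructions above do not preserve. Chambolle, Conti and Francfort \cite{CCF} obtained a phase-field approximation under \eqref{contact} for bounded displacements in the plane. Almi, Davoli and Friedrich \cite{ADF}, also in the plane, built regular approximations which satisfy \eqref{contact} outside a set of small length. We prove that for $n\ge3$ polyhedral functions satisfying \eqref{contact} exactly are dense in Griffith energy among the $GSBD^p$ functions satisfying \eqref{contact}. The reason is that the volume lost by interpenetration can be carried out of the body by thin sliding rods, whose surface area is negligible if $n\ge3$. For $n=2$ the statement is false.

Section \ref{secnot} fixes the notation and recalls the facts on $GSBD$ that we use. The density theorem is proved in Section \ref{secmain}, and the constraint \eqref{contact} is studied in Section \ref{seccontact}.

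\section{Notation}\label{secnot}

Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a bounded open set with Lipschitz boundary. A rigid motion is an affine map with skew-symmetric gradient.

The Freudenthal partition of $[0,1]^n$ consists of the simplexes $S_\sigma:=\{x\in[0,1]^n:x_{\sigma(1)}\ge\dots\ge x_{\sigma(n)}\}$, where $\sigma$ is a permutation. For $h>0$ and $y\in[0,1)^n$ we set $L_{h,y}:=h(y+\Z^n)$. The closed simplexes $a+hS_\sigma$, $a\in L_{h,y}$, triangulate $\R^n$. We write $\E$ for the integral over $y\in[0,1)^n$, so that for Borel $f\ge0$
\begin{equation}\label{avg}
\E\sum_{a\in L_{h,y}}f(a)=h^{-n}\int_{\R^n}f\,dx .
\end{equation}

A \emph{$C^1$ piece} is the graph of a $C^1$ function over a closed $(n-1)$-simplex, in some orthonormal frame. A function $v:\Omega\to\R^n$ is \emph{piecewise affine} if, outside a finite union of $C^1$ pieces, it locally agrees with one of finitely many affine maps. Such functions belong to $SBV\cap L^\infty(\Omega;\R^n)$, see \cite{AFP}. We call $v$ \emph{polyhedral}, and write $v\in\calP(\Omega)$, if $\overline\Omega$ is covered by finitely many $n$-simplexes with disjoint interiors, in each of which $v$ is the restriction of an affine map. The set $\calP(\Omega)$ is a vector space.

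A measurable $u:\Omega\to\R^n$ belongs to $GSBD(\Omega)$ if there is a finite measure $\lambda_u$ with the following property. For every $\xi\in S^{n-1}$ and $\Hn$-a.e. $x'\in\xi^\perp$ the slice $u^\xi_{x'}(t):=u(x'+t\xi)\cdot\xi$ is in $SBV_{\rm loc}$, and for all Borel sets $B\subset\Omega$
\[
\int_{\xi^\perp}\Big(\int_{B^\xi_{x'}}|(u^\xi_{x'})'|\,dt+\sum_{t\in B^\xi_{x'}}|[u^\xi_{x'}](t)|\wedge1\Big)d\Hn(x')\le\lambda_u(B),
\]
where $B^\xi_{x'}:=\{t:x'+t\xi\in B\}$. This is a vector space containing $SBD(\Omega)$. The subspaces $GSBD^p$ and $SBD^p$ are defined by the conditions $e(u)\in L^p$ and $\Hn(J_u)<\infty$. We fix a Borel representative of $u$ and use the following results of \cite{DM}.
\begin{itemize}
\item The set $J_u$ is countably $\Hn$-rectifiable. Traces, defined as one-sided approximate limits, exist $\Hn$-a.e. on every $C^1$ hypersurface in $\Omega$ and on $\partial\Omega$ (Theorems 5.2, 5.5 and 6.2).
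\item The approximate symmetric gradient $e(u)$ is integrable. Almost every slice in direction $\xi$ has derivative $e(u)\xi\cdot\xi$ and jumps only on $J_u$, with amplitude $|[u]\cdot\xi|$ (Theorems 8.1 and 9.1).
\end{itemize}
Hence, given $\tau\ne0$ and $\xi:=\tau/|\tau|$, for a.e. $a$ with $[a,a+\tau]\subset\Omega$ we have
\begin{equation}\label{slice}
\Big|(u(a+\tau)-u(a))\cdot\xi-\int_{[a,a+\tau]}e(u)\xi\cdot\xi\,d\mathcal H^1\Big|\le\sum_{x\in J_u\cap[a,a+\tau]}|[u](x)| .
\end{equation}
By the area formula, for Borel $f\ge0$,
\begin{equation}\label{area}
\int_{\R^n}\sum_{x\in J_u\cap[a,a+\tau]}f(x)\,da=\int_{J_u}f\,|\nu_u\cdot\tau|\,d\Hn .
\end{equation}
The trace $u^+$ is taken on the side to which $\nu_u$ points, and $[u]:=0$ outside $J_u$. Jumps of different functions are always compared using a common normal.

We call $g:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is continuous, nondecreasing and subadditive, and vanishes exactly at $0$. Then $g$ is countably subadditive, and for all $m\in\mathbb N$ and $\gamma>0$
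\begin{equation}\label{gprop}
g(mt)\le m\,g(t),\qquad \tfrac12g(1)\,(t\wedge1)\le g(t)\le\gamma+C_\gamma t .
\end{equation}
Every $u\in GSBD(\Omega)$ satisfies
\begin{equation}\label{always}
\int_{J_u}|[u]|\wedge1\,d\Hn<\infty .
\end{equation}
Indeed, the definition gives $\int_{J_u}(|[u]\cdot\xi|\wedge1)|\nu_u\cdot\xi|\,d\Hn\le\lambda_u(\Omega)$, and it suffices to integrate over $\xi\in S^{n-1}$.

\section{The main result}\label{secmain}

\begin{theorem}\label{main}
Let $p\in[1,\infty)$, let $g$ be admissible, and let $u\in GSBD(\Omega)$ satisfy
\begin{equation}\label{hyp}
\int_\Omega|e(u)|^p\,dx+\int_{J_u}g(|[u]|)\,d\Hn<\infty .
\end{equation}
There are piecewise affine functions $u_j$ and finite unions $S_j$ of $C^1$ pieces such that $u_j\in W^{1,\infty}(\Omega\setminus S_j;\R^n)$ and:
\begin{itemize}
\item[\rm(1)] $u_j\to u$ in measure; if $u\in L^q(\Omega;\R^n)$ for a given $q\in[1,\infty)$, the sequence can be chosen to converge in $L^q$;
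\item[\rm(2)] $\|e(u_j)-e(u)\|_{L^p(\Omega)}\to0$;
\item[\rm(3)] $\displaystyle\int_{J_u\cup J_{u_j}}g(|[u_j]-[u]|)\,d\Hn\to0$;
\item[\rm(4)] if $\Hn(J_u)<\infty$, then $\Hn(J_{u_j}\triangle J_u)+\Hn(S_j\triangle J_u)\to0$;
\item[\rm(5)] the traces of $u_j$ converge in $\Hn$-measure to those of $u$ on $\partial\Omega$ and on both sides of every Borel subset of $J_u$ of finite measure.
\end{itemize}
\end{theorem}

\begin{remark}
By \eqref{always}, the choice $p=1$, $g(t)=t\wedge1$ is allowed for every $u\in GSBD(\Omega)$. For $u\in GSBD^p(\Omega)$ the same $g$ gives \cite[Theorem 3.1]{CFI} and the convergence of strains, jump sets and traces proved in \cite{CC}. For $u\in SBD(\Omega)$, the choice $g(t)=t$, $q=1$ gives convergence in the $BD$ norm, as in \cite{Cr}. Some features of those papers are not reproduced here. In \cite{CC} the domain may be less regular. In \cite{Cr} the approximations are $C^\infty$ off the jump set, and for $p=1$ they satisfy $\Hn(J_{u_j}\setminus J_u)\to0$ even if $\Hn(J_u)=\infty$.
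\end{remark}

To treat both regimes at once we set $\beta:=1$ if $\Hn(J_u)<\infty$ and $\beta:=0$ otherwise. The jump sets can be made polyhedral if one asks only for convergence of the surface energies.

\begin{corollary}\label{poly}
Under the assumptions of Theorem \ref{main} there are $u_j\in\calP(\Omega)$ satisfying {\rm(1)}, {\rm(2)}, $\Hn(\overline{J_{u_j}}\cap\partial\Omega)=0$, and
\begin{equation}\label{phi}
\int_{J_{u_j}}\varphi(x,u_j^+,u_j^-,\nu_{u_j})\,d\Hn\to\int_{J_u}\varphi(x,u^+,u^-,\nu_u)\,d\Hn
\end{equation}
for all continuous $\varphi$ on $X:=\overline\Omega\times\{(a,b)\in\R^n\times\R^n:a\ne b\}\times S^{n-1}$ such that $\varphi(x,a,b,\nu)=\varphi(x,b,a,-\nu)$ and $|\varphi|\le C_\varphi(\beta+g(|a-b|))$.
\end{corollary}

As in \cite{Ch,Iu,CFI}, we first prove an estimate in which the surface energy may grow by a fixed factor, and we select a good lattice by averaging over translations. The use of the Freudenthal partition comes from \cite{CFI}. Splitting the increment along an edge into an elastic part and a jump part is borrowed from \cite{CFI2}. Confining all modifications near the crack to a layer as thin as the grid appears in \cite{Cr}.

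The main difference from these works is that $u$ is never extended across the crack or the boundary. The value at each node is extrapolated from lattice points which lie a few cells away, on the correct side. A simplex on which the jumps dominate is corrected by an affine map whose size is bounded by those jumps. Finally, the fixed factor is made harmless by first subtracting from $u$ a simple function which has almost the same jump.

We now describe the regular part of the crack. A \emph{system of graphs} consists of the following objects, for $k$ in a finite set:
\begin{itemize}
\item graphs $M_k=\{x'+f_k(x')\nu_k:x'\in\nu_k^\perp\}$, with $|\nu_k|=1$, $f_k\in C^1(\nu_k^\perp)$ and $|\nabla f_k|\le1$;
\item open sets $U_k\subset\subset\Omega$ with pairwise disjoint closures;
\item compact sets $K_k\subset M_k\cap U_k$.
\end{itemize}
We let $U_k^+$ and $U_k^-$ be the parts of $U_k$ strictly above and below $M_k$, and set
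\[
U:=\bigcup_kU_k,\qquad U^\pm:=\bigcup_kU_k^\pm,\qquad\Gamma:=\bigcup_k(M_k\cap U_k),\qquad K:=\bigcup_kK_k .
\]
The set $\Gamma$ has finite measure, and its normal is chosen to point into $U^+$.

\begin{lemma}\label{graphs}
Let $u$ satisfy \eqref{hyp} and let $\mu:=(\beta+g(|[u]|))\Hn\res J_u$. For every $\eps>0$ there is a system of graphs with
\[
K\subset J_u,\qquad\mu(J_u\setminus K)<\eps,\qquad\Hn(\Gamma\setminus K)<\eps .
\]
\end{lemma}
\begin{proof}
Up to a null set, $J_u$ is a countable disjoint union of Borel sets, each contained in a graph as above. Since $\mu$ is finite, inner regularity gives finitely many disjoint compact sets $K_k\subset J_u\cap M_k$ with $\mu(J_u\setminus K)<\eps$. It remains to take for $U_k$ a sufficiently small neighborhood of $K_k$.
\end{proof}

In what follows $\theta(t):=t^q$ if convergence in $L^q$ is sought, and $\theta(t):=t\wedge1$ otherwise. We write
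\begin{align*}
D(v,u):={}&\int_\Omega\big(\theta(|v-u|)+|e(v)-e(u)|^p\big)\,dx\\
&+\sum_\pm\int_K|v^\pm-u^\pm|\wedge1\,d\Hn+\int_{\partial\Omega}|v-u|\wedge1\,d\Hn .
\end{align*}

\begin{theorem}\label{rough}
There is a constant $c_1$, depending only on $\Omega$, with the following property. Let $u\in GSBD(\Omega)$ satisfy \eqref{hyp} and $\theta(|u|)\in L^1(\Omega)$. Let any system of graphs and $\delta>0$ be given. Then there are a function $v$, a compact set $P\subset U$, and finite unions $H$ and $\Sigma$ of $(n-1)$-simplexes such that:
\begin{itemize}
\item[\rm(a)] $v=v_+$ in $U^+$ and $v=v_-$ in $\Omega\setminus U^+$, where $v_\pm\in\calP(\Omega)$ agree outside $P$ and are continuous outside $H$, and $\Hn(H\cap(\Gamma\cup\partial\Omega))=0$;
\item[\rm(b)] $v\in W^{1,\infty}(\Omega\setminus((\Gamma\cap P)\cup\Sigma);\R^n)$;
\item[\rm(c)] $\displaystyle D(v,u)+\int_{J_v}g(|[v]|)\,d\Hn+\beta\Hn(\Sigma)$

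$\displaystyle\qquad\le\delta+c_1\Big(\int_{J_u}g(|[u]|)\,d\Hn+\beta\Hn(J_u\setminus K)\Big)$.
\end{itemize}
\end{theorem}

The only rigidity estimate needed in the proof is the following elementary one.

\begin{lemma}\label{korn}
Let $Z\subset L_{h,y}$ satisfy $\diam Z\le Nh$ and contain $a_0,a_0+he_1,\dots,a_0+he_n$ for some $a_0$. For every $f:Z\to\R^n$ there is a rigid motion $R$ with
\[
\max_Z|f-R|\le C(n,N)\sum_{a\ne b\in Z}\Big|(f(b)-f(a))\cdot\frac{b-a}{|b-a|}\Big| .
\]
\end{lemma}
\begin{proof}
We may assume $h=1$ and $a_0=0$, which leaves finitely many sets $Z$. The sum is a seminorm on a finite-dimensional space, so it suffices to show that it vanishes only on rigid motions. Assume that it vanishes and, subtracting a constant, that $f(0)=0$. Then $f(b)\cdot b=0$, and consequently $f(a)\cdot b+f(b)\cdot a=0$, for all $a,b\in Z$. Hence the matrix $W$ with columns $f(e_i)$ is skew-symmetric, and $f(b)\cdot e_i=-We_i\cdot b=Wb\cdot e_i$ for all $b\in Z$ and all $i$.
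\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Constants denoted by $C$ depend only on $\Omega$, except in the estimates for $D(v,u)$, where they may also depend on $p$ and $\theta$. The grid size $h$ is always assumed small, depending on the system of graphs but not on $y$.

\medskip\noindent\emph{Step 1. The shifted nodes.}
Let $\kappa:=2\sqrt n+2$. Since $\Omega$ is Lipschitz, we can cover $\overline\Omega$ by finitely many balls $B_i$ and find vectors $\xi_i$ and $t_0>0$ such that
\[
x+t(\xi_i+b)\in\Omega\qquad\text{for }x\in\overline\Omega\cap2B_i,\ |b|\le\kappa,\ 0<t<t_0 .
\]
For interior balls one takes $\xi_i=0$, and for boundary balls a large multiple of the inward vertical direction. Let $(\rho_i)$ be a continuous partition of unity on $\overline\Omega$ with $\rho_i\in C_c(B_i)$, and set $\eta_0:=\sum_i\rho_i\xi_i$. For $x\in\overline\Omega$ and $|b|\le\kappa$, the point $x+h(\eta_0(x)+b)$ is reached from $x$ by the successive steps $h\rho_i(x)(\xi_i+b)$. It therefore lies in $\Omega$.

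Choose a continuous $\chi:\R^n\to[0,1]$ which vanishes on $U$ and equals $1$ near $\partial\Omega$. Choose $\psi_k\in C_c(U_k;[0,1])$ equal to $1$ near $K_k$, and let $P\subset U$ be a compact neighborhood of $\bigcup_k\supp\psi_k$. We define
\[
\eta_\pm:=\chi\eta_0\pm2\kappa\sum_k\psi_k\nu_k,\qquad N:=2\|\eta_0\|_\infty+6\kappa .
\]
Note that $N$ depends only on $\Omega$. Since $\eta_\pm=\eta_0$ near $\partial\Omega$,
\begin{equation}\label{inside}
B_{\kappa h}(x+h\eta_\pm(x))\subset\Omega\qquad\text{for all }x\in\overline\Omega .
\end{equation}

Let $\calT$ be the set of simplexes of the triangulation which meet $\overline\Omega$, so that $h^n\#\calT\le C$. For $a\in L_{h,y}$ let $a_\pm:=a+h\lfloor\eta_\pm(a)\rfloor$, with the integer part taken componentwise. For $T\in\calT$ we set
\begin{gather*}
Z_\pm(a):=\{a_\pm,a_\pm+he_1,\dots,a_\pm+he_n\},\\
Z_\pm(T):=\bigcup_{a\text{ vertex of }T}Z_\pm(a),\qquad Z(T):=Z_+(T)\cup Z_-(T).
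\end{gather*}
If $x\in T$ and $b\in Z_\pm(a)$ for a vertex $a$ of $T$, then
\[
|b-x-h\eta_\pm(x)|\le h\big(1+2\sqrt n+|\eta_\pm(a)-\eta_\pm(x)|\big)<\kappa h
\]
by uniform continuity. Thus
\begin{equation}\label{hull}
\conv Z_\pm(T)\subset B_{\kappa h}(x+h\eta_\pm(x))\subset B_{Nh/2}(x)\qquad\text{for all }x\in T .
\end{equation}
By \eqref{inside}, $\conv Z_\pm(T)\subset\Omega$. If $T$ meets $\Gamma$, then also $\conv Z(T)\subset\Omega$.

Suppose now that $T$ is within distance $Nh$ of $K_k$. Then $\eta_\pm=\pm2\kappa\nu_k$ on $T$, and the balls in \eqref{hull} lie in $U_k$. The height above $M_k$ is a $\sqrt2$-Lipschitz function, so \eqref{hull} gives
\begin{equation}\label{side}
\conv Z_\pm(T)\subset U_k^\pm\qquad\text{if }T\cap(U_k^\pm\cup M_k)\neq\emptyset .
\end{equation}
With $\Omega_+:=U^+$ and $\Omega_-:=\Omega\setminus U^+$, we conclude that for every $T\in\calT$
\begin{equation}\label{avoid}
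K\cap\conv Z_\pm(T)=\emptyset\qquad\text{if }T\cap\Omega_\pm\ne\emptyset .
\end{equation}

\medskip\noindent\emph{Step 2. Definition of $v$.}
For each vertex $a$, let $w_\pm(a)$ be the value at $a$ of the affine map which agrees with $u$ on $Z_\pm(a)$. We extend $w_\pm$ to a continuous function which is affine on each $T\in\calT$. This procedure is linear in $u$ and reproduces affine maps, and $|a-a_\pm|\le Nh$. Hence, for every affine map $A$,
\begin{equation}\label{stab}
|w_\pm-A|+h|\nabla w_\pm-\nabla A|\le C\max_{Z_\pm(T)}|u-A|\qquad\text{in }T .
\end{equation}

Fix $F\in C_c(\R^n;\R^{n\times n}_{\rm sym})$, to be chosen close to $e(u)$. Let $x_T$ be the barycenter of $T$, $F_T:=F(x_T)$, and $\omega_h:=\sup\{|F(x)-F(x')|:|x-x'|\le Nh\}$. Let $Z$ be $Z_+(T)$ or $Z_-(T)$, or else $Z(T)$ if $T$ meets $\Gamma$. We define
\[
d(Z):=h\omega_h+\sum_{a\ne b\in Z}\int_{[a,b]}|e(u)-F|\,d\mathcal H^1,\qquad
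s(Z):=\sum_{a\ne b\in Z}\ \sum_{x\in J_u\cap[a,b]}|[u](x)| .
\]
Each of these segments has the form $[a,a+h\ell]$ with $\ell\in\Z^n$, $|\ell|\le N$, and occurs for at most $C$ simplexes. Writing $\sum^*$ for the sum over all $T$ and all their segments, \eqref{avg} and \eqref{area} give for Borel $f\ge0$
\begin{align}
\E\,h^{n-1}\sum\nolimits^*\int_{[a,b]}f\,d\mathcal H^1&\le C\int_\Omega f\,dx,\label{avg1}\\
\E\,h^{n-1}\sum\nolimits^*\sum_{x\in J_u\cap[a,b]}f(x)&\le C\int_{J_u}f\,d\Hn .\label{avg2}
\end{align}
From now on we discard a null set of $y$. We may then assume that \eqref{slice} holds on all segments and, by \eqref{avg1}, \eqref{avg2} and \eqref{gprop}, that all $d(Z)$ and $s(Z)$ are finite. By Fubini's theorem we may also assume that $H:=\bigcup_{T\in\calT}\partial T$ meets $\Gamma\cup\partial\Omega$ in an $\Hn$-null set.

We apply Lemma \ref{korn} to $x\mapsto u(x)-F_Tx$ and use \eqref{slice}. This yields an affine map $A_Z$ with
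\begin{equation}\label{AZ}
e(A_Z)=F_T,\qquad\max_Z|u-A_Z|\le C\big(d(Z)+s(Z)\big).
\end{equation}
Abbreviate $d_\pm(T):=d(Z_\pm(T))$ and $s_\pm(T):=s(Z_\pm(T))$. By \eqref{stab},
\begin{equation}\label{strain}
h|e(w_\pm)-F_T|\le C\big(d_\pm(T)+s_\pm(T)\big)\qquad\text{in }T .
\end{equation}
We call $T$ \emph{$\pm$-bad} if $s_\pm(T)>d_\pm(T)$. In the interior of $T$ we set
\[
v_\pm(x):=\begin{cases}w_\pm(x)-(e(w_\pm)-F_T)(x-x_T)&\text{if $T$ is $\pm$-bad},\\ w_\pm(x)&\text{otherwise}.\end{cases}
\]
In the first case $e(v_\pm)=F_T$. Distinguishing the two cases in \eqref{strain}, we obtain in every $T$
\begin{equation}\label{two}
h|e(v_\pm)-F_T|\le Cd_\pm(T),\qquad|v_\pm-w_\pm|\le Cs_\pm(T).
\end{equation}
Moreover, \eqref{stab} with $A$ equal to any constant $c\in\R^n$ gives
\begin{equation}\label{const}
|v_\pm-c|\le C\max_{Z_\pm(T)}|u-c|+Ch\|F\|_\infty\qquad\text{in }T .
\end{equation}

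Let $v:=v_\pm$ in $\Omega_\pm$. On a simplex which meets no $\supp\psi_k$ the two constructions coincide. Hence $v_+=v_-$ outside $P$, and (a) holds. Let $\mathcal B_\pm$ be the set of $\pm$-bad simplexes which meet $\Omega_\pm$, and let $\Sigma$ be the union of the boundaries of the simplexes in $\mathcal B_+\cup\mathcal B_-$. Every $x\in\Omega_\pm\setminus(\Gamma\cap P)$ has a neighborhood in which $v=v_\pm$. If in addition $x\notin\Sigma$, then $v_\pm$ is continuous near $x$. This proves (b).

\medskip\noindent\emph{Step 3. The surface terms.}
If $T\in\mathcal B_\pm$, then $s_\pm(T)>0$. By \eqref{avoid}, one of the segments of $Z_\pm(T)$ meets $J_u\setminus K$. Taking $f=1_{J_u\setminus K}$ in \eqref{avg2}, we get
\begin{equation}\label{count}
\E\,\Hn(\Sigma)\le C\,\Hn(J_u\setminus K).
\end{equation}

Since $w_\pm$ is continuous, \eqref{two} shows that $|[v_\pm]|\le C(s_\pm(T)+s_\pm(T'))$ on the common face of $T$ and $T'$. By subadditivity of $g$ and \eqref{avg2} with $f=g(|[u]|)$,
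\begin{equation}\label{offG}
\E\int_{J_v\setminus\Gamma}g(|[v]|)\,d\Hn\le C\,\E\,h^{n-1}\sum_{T,\pm}g(s_\pm(T))\le C\int_{J_u}g(|[u]|)\,d\Hn .
\end{equation}

On $\Gamma$ we have $[v]=v_+-v_-$ almost everywhere. If $T$ meets $\Gamma$, we compare both $w_+$ and $w_-$ with the single map $A_{Z(T)}$. By \eqref{stab}, \eqref{AZ} and \eqref{two},
\[
|v_+-v_-|\le C\big(d(Z(T))+s(Z(T))\big)\qquad\text{in }T .
\]
Such a $T$ meets only one $U_k$, so $\Hn(\Gamma\cap T)\le Ch^{n-1}$. By \eqref{gprop}, for every $\gamma>0$,
\[
\int_\Gamma g(|[v]|)\,d\Hn\le\gamma\Hn(\Gamma)+Ch^{n-1}\sum_{T\cap\Gamma\ne\emptyset}\Big(g\big(s(Z(T))\big)+C_\gamma\,d(Z(T))\Big).
\]
The segments involved lie in the $Nh$-neighborhood $\Gamma_h$ of $\Gamma$. Hence \eqref{avg1} gives
\[
\E\,h^{n-1}\sum_{T\cap\Gamma\ne\emptyset}d(Z(T))\le C\omega_h+C\int_{\Gamma_h}|e(u)-F|\,dx ,
\]
which tends to $0$ because $\Ln(\overline\Gamma)=0$. We use \eqref{avg2} once more, and let first $h\to0$ and then $\gamma\to0$. The result is
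\begin{equation}\label{onG}
\limsup_{h\to0}\E\int_\Gamma g(|[v]|)\,d\Hn\le C\int_{J_u}g(|[u]|)\,d\Hn .
\end{equation}

\medskip\noindent\emph{Step 4. The term $D(v,u)$.}
By \eqref{two} and Jensen's inequality,
\[
\int_\Omega|e(v)-F|^p\,dx\le C\omega_h^p+Ch^{n-1}\sum\nolimits^*\int_{[a,b]}|e(u)-F|^p\,d\mathcal H^1 .
\]
Therefore \eqref{avg1} yields
\begin{equation}\label{bulk}
\limsup_{h\to0}\E\int_\Omega|e(v)-e(u)|^p\,dx\le C\int_\Omega|e(u)-F|^p\,dx .
\end{equation}
Next we take $c=u(x)$ in \eqref{const}. By \eqref{hull} and \eqref{avg}, for $x\in\Omega$,
\[
\E\,\theta(|v(x)-u(x)|)\le\frac C{h^n}\int_{\Omega\cap B_{Nh}(x)}\theta(|u(b)-u(x)|)\,db+C\theta(h\|F\|_\infty).
\]
The integral over $\Omega$ of the right-hand side tends to $0$, by continuity of translations in measure or in $L^q$. For $x\in K$ we take $c=u^\pm(x)$ and use \eqref{side}, obtaining
\[
\E\big(|v^\pm(x)-u^\pm(x)|\wedge1\big)\le\frac C{h^n}\int_{U^\pm\cap B_{Nh}(x)}|u(b)-u^\pm(x)|\wedge1\,db+Ch\|F\|_\infty .
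\]
By the definition of the traces, this tends to $0$ for $\Hn$-a.e. $x\in K$. The same argument applies on $\partial\Omega$, with $\Omega$ in place of $U^\pm$. Dominated convergence and \eqref{bulk} then give
\begin{equation}\label{Dest}
\limsup_{h\to0}\E\,D(v,u)\le C\int_\Omega|e(u)-F|^p\,dx .
\end{equation}

We choose $F$ so that the right-hand side of \eqref{Dest} is less than $\delta/2$. By \eqref{count}, \eqref{offG}, \eqref{onG} and \eqref{Dest}, inequality (c) holds on average over $y$ for small $h$. It therefore holds for some $y$ outside the discarded null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps>0$ and take the system of graphs given by Lemma \ref{graphs}. There is a continuous $\zeta\in\calP(\Omega)$, compactly supported in $U$, such that
\[
\int_\Gamma g(|[u]-\zeta|)\,d\Hn<\eps .
\]
To find it, we first replace $[u]$ by $[u]1_{\{|[u]|\le m\}}$, which causes a small error for large $m$ by dominated convergence. We then approximate this bounded function in $L^1(\Gamma)$ by a function in $C_c(U;\R^n)$, and the latter uniformly by interpolation. These two errors are controlled by \eqref{gprop}, since $\Hn(\Gamma)<\infty$.

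Set $z:=\zeta1_{U^+}$ and $\tilde u:=u-z$. Then $J_z\subset\Gamma$ and $[z]=\zeta$ on $\Gamma$. The function $\tilde u$ satisfies the assumptions of Theorem \ref{rough}, with the same $\beta$ as $u$, and
\[
\int_{J_{\tilde u}}g(|[\tilde u]|)\,d\Hn<2\eps,\qquad\beta\Hn(J_{\tilde u}\setminus K)<2\eps .
\]
Let $v$ be given by Theorem \ref{rough} for $\tilde u$ and $\delta=\eps$, and set $u_\eps:=z+v$. After enlarging $P$ so that it contains $\supp\zeta$, the function $u_\eps$ satisfies (a) and (b), with $v_++\zeta$ in place of $v_+$. In particular it is piecewise affine. Since $u_\eps-u=v-\tilde u$, inequality (c) and subadditivity give
\begin{equation}\label{final}
D(u_\eps,u)+\int_{J_u\cup J_{u_\eps}}g(|[u_\eps]-[u]|)\,d\Hn+\beta\Hn(\Sigma)\le(3+4c_1)\eps .
\end{equation}
We cover the compact set $\Gamma\cap P$ by finitely many $C^1$ pieces contained in $\Gamma$, and let $S_\eps$ be their union with $\Sigma$. Then $u_\eps\in W^{1,\infty}(\Omega\setminus S_\eps;\R^n)$ and $J_{u_\eps}\subset S_\eps$.

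Now let $\eps=1/j$. Properties (1), (2) and (3) follow from \eqref{final}. If $B\subset J_u$ has finite measure, then $\Hn\res B\ll\mu$. Hence $\Hn(B\setminus K)\to0$, and (5) follows from \eqref{final} as well. Finally, let $\beta=1$. Then
\[
\Hn(S_j\setminus J_u)\le\Hn(\Gamma\setminus K)+\Hn(\Sigma)\to0 .
\]
By (3) we have $\int_{J_u\setminus J_{u_j}}g(|[u]|)\,d\Hn\to0$, and $g(|[u]|)>0$ on $J_u$. Thus $\Hn(J_u\setminus J_{u_j})\to0$, which completes the proof of (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
For a function $v$, let $m_v$ be the image of $(\beta+g(|[v]|))\Hn\res J_v$ under $x\mapsto(x,v^+,v^-,\nu_v)\in X$, averaged over the two orientations. Then \eqref{phi} for all $\varphi$ is equivalent to the narrow convergence $m_{u_j}\to m_u$. On finite positive measures this convergence is metrized by the bounded Lipschitz distance $d_{BL}$ \cite[Theorem 8.3.2]{Bo}, which satisfies $d_{BL}(m,m+m')\le m'(X)$.

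The functions $u_j$ just constructed satisfy \eqref{phi}. Indeed, the integral over $J_{u_j}\setminus J_u$ tends to $0$ by (3) and (4). On $J_u$, by (5), every subsequence has a further subsequence along which the integrands converge almost everywhere. They are dominated by $C_\varphi(\beta+g(|[u]|)+g(|[u_j]-[u]|))$, which converges in $L^1(J_u)$.

It remains to flatten $\Gamma$. Fix $j$, and let $V_\pm$ be the two polyhedral functions which represent $u_j$ as in (a). We replace each $f_k$ by its piecewise affine interpolation $f_{k,l}$ on a Freudenthal grid of size $1/l$, so that $f_{k,l}\to f_k$ in $W^{1,\infty}_{\rm loc}$. Define $\Gamma_l$ and $U_l^+$ accordingly, and set $u_{j,l}:=V_+$ in $U_l^+$ and $u_{j,l}:=V_-$ elsewhere. Since $V_+=V_-$ outside $P$, we have $u_{j,l}\in\calP(\Omega)$ and $\overline{J_{u_{j,l}}}\subset H\cup(\Gamma_l\cap P)$. In particular this set meets $\partial\Omega$ in a null set.

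Every point of $\Omega\setminus\Gamma$ has a neighborhood in which $u_{j,l}=u_j$ for large $l$. By bounded convergence, $u_{j,l}\to u_j$ in every $L^q$ and $e(u_{j,l})\to e(u_j)$ in $L^p$. Since $\Hn(H\cap\Gamma)=0$, for the same reason the part of $m_{u_{j,l}}$ coming from $H\setminus\Gamma_l$ converges to the part of $m_{u_j}$ coming from $H$.

We parametrize the rest of the jump set by $x_l=x'+f_{k,l}(x')\nu_k$, and put $x=x'+f_k(x')\nu_k$. Normals and area elements converge boundedly almost everywhere. Points with $x\notin U_k$ do not contribute for large $l$. For $x\in\Gamma\setminus H$ the traces $V_\pm(x_l)$ converge to $V_\pm(x)$. The points with $x\in J_{u_j}$ therefore give, in the limit, the part of $m_{u_j}$ coming from $\Gamma$. At the other points the upper limit of the density is at most $\beta$. Hence
\begin{align*}
\limsup_{l\to\infty}d_{BL}(m_{u_{j,l}},m_{u_j})&\le\beta\Hn(\Gamma\setminus J_{u_j})\\
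&\le\beta\big(\Hn(\Gamma\setminus K)+\Hn(J_u\setminus J_{u_j})\big).
\end{align*}
The last expression tends to $0$ as $j\to\infty$, and a diagonal sequence has the required properties.
\end{proof}

\section{The non-interpenetration constraint}\label{seccontact}

\begin{theorem}\label{contactthm}
Let $n\ge3$, $p\in[1,\infty)$, and let $u\in GSBD^p(\Omega)$ satisfy \eqref{contact}. There are $u_j\in\calP(\Omega)$, each satisfying \eqref{contact}, such that:
\begin{itemize}
\item[\rm(1)] $u_j\to u$ in measure, and in $L^1(\Omega;\R^n)$ if $u\in SBD^p(\Omega)$;
\item[\rm(2)] $\|e(u_j)-e(u)\|_{L^p(\Omega)}\to0$;
\item[\rm(3)] $\Hn(J_{u_j})\to\Hn(J_u)$.
\end{itemize}
\end{theorem}

\begin{remark}
Our construction gives no uniform $L^\infty$ bound on $u_j$, even if $u$ is bounded. The problem in which such a bound is imposed as well, which is the setting of \cite{CCF}, is not settled here.
\end{remark}

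We first open the crack slightly, in the spirit of \cite{ADF}, and apply Corollary \ref{poly}. The constraint then fails only on a polyhedral set of small area, where it is restored by adding a piecewise constant field. For such a field $\Div z=[z]\cdot\nu_z\,\Hn\res J_z$, so the task is to prescribe the divergence at a small cost in area.

For an $(n-1)$-simplex $\Delta$ let $\lambda_\Delta:=\Hn\res\Delta/\Hn(\Delta)$. Let $T$ be an $n$-simplex, let $a,b$ be two of its vertices, and let $\Delta^a,\Delta^b$ be the faces opposite to them. The vector $b-a$ is tangent to all other faces. Its outer normal component is $-n\Ln(T)/\Hn(\Delta^b)$ on $\Delta^b$ and $n\Ln(T)/\Hn(\Delta^a)$ on $\Delta^a$. Therefore
\begin{equation}\label{onesimplex}
\Div\Big(\frac{b-a}{n\Ln(T)}1_T\Big)=\lambda_{\Delta^b}-\lambda_{\Delta^a}.
\end{equation}
Now let $\Delta=\conv\{a_1,\dots,a_n\}$, let $o$ be a point outside its hyperplane, and let $\rho\in(0,1)$. Set $b_k:=o+\rho(a_k-o)$ and $\Delta':=\conv\{b_1,\dots,b_n\}$. The simplexes $T_k:=\conv\{b_1,\dots,b_k,a_k,\dots,a_n\}$, $k=1,\dots,n$, are nondegenerate, because their affine hulls contain $o$ and all the $a_i$. The face of $T_k$ opposite to $a_k$ is the face of $T_{k+1}$ opposite to $b_{k+1}$. Summing \eqref{onesimplex}, we obtain
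\begin{equation}\label{funnel}
z_0:=\sum_{k=1}^n\frac{b_k-a_k}{n\Ln(T_k)}1_{T_k},\qquad\Div z_0=\lambda_\Delta-\lambda_{\Delta'},\qquad\|z_0\|_{L^1}\le\max_k|a_k-o| .
\end{equation}

\begin{lemma}\label{rod}
Let $n\ge3$ and $\delta>0$, and let $\Delta$ be an $(n-1)$-simplex which meets $\Omega$, with $\diam\Delta\le1$. There is a piecewise constant $z\in\calP(\Omega)$ such that $\Div z=\Hn\res\Delta$ in $\Omega$, $\Ln(\{z\ne0\})\le\delta$, and
\[
\Hn(J_z)\le(3n+1)\Hn(\Delta),\qquad\|z\|_{L^1(\Omega)}\le(\diam\Omega+5)\Hn(\Delta).
\]
\end{lemma}
\begin{proof}
Let $\nu$ be a unit normal to $\Delta$. We place $o$ above the barycenter of $\Delta$, at a height less than $1$. We take this height so small that the pyramid $\Pi:=\conv(\Delta\cup\{o\})$ satisfies $\Ln(\Pi)\le\delta/2$ and $\Hn(\partial\Pi)\le3\Hn(\Delta)$. Each $T_k$ is a convex subset of $\Pi$, so $\Hn(\partial T_k)\le3\Hn(\Delta)$ for every $\rho$.

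Let $\ell:=\diam\Omega+3$ and consider the rod $Q:=\Delta'+[0,\ell]\nu$. Its far end lies outside $\overline\Omega$, hence $z_1:=\nu1_Q/\Hn(\Delta')$ satisfies $\Div z_1=\lambda_{\Delta'}$ in $\Omega$. Moreover $\|z_1\|_{L^1}\le\ell$ and
\[
\Hn(\partial Q)=2\rho^{n-1}\Hn(\Delta)+\ell\rho^{n-2}\mathcal H^{n-2}(\partial\Delta),
\]
where $\partial\Delta$ is the relative boundary. Since $n\ge3$, we can choose $\rho$ so small that $\Hn(\partial Q)\le\Hn(\Delta)$ and $\Ln(Q)\le\delta/2$. By \eqref{funnel}, $z:=\Hn(\Delta)(z_0+z_1)$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contactthm}]
We take $g(t)=\theta(t)=t$ if $u\in SBD^p(\Omega)$, and $g(t)=\theta(t)=t\wedge1$ otherwise. In both cases \eqref{hyp} holds and $\beta=1$. Fix $\eps>0$, take the system of graphs of Lemma \ref{graphs}, and choose $\psi_k\in C^1_c(U_k;[0,1])$ equal to $1$ on $K_k$. We set
\[
\hat u:=u+t\sum_k\psi_k\nu_k1_{U_k^+},
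\]
with $t>0$ so small that $\|\hat u-u\|_{L^1}+\|e(\hat u)-e(u)\|_{L^p}<\eps$. The normal $\nu$ of $M_k$ satisfies $\nu\cdot\nu_k\ge1/2$. Hence $\hat u$ satisfies \eqref{contact}, and $[\hat u]\cdot\nu\ge t/2$ a.e. on $K$. Up to null sets $K\subset J_{\hat u}\subset J_u\cup\Gamma$, so that
\[
\Hn(J_{\hat u}\setminus K)<2\eps,\qquad|\Hn(J_{\hat u})-\Hn(J_u)|<2\eps .
\]

We apply Corollary \ref{poly} to $\hat u$, with the densities
\[
1,\qquad 1\wedge\max\{0,\,1-2(a-b)\cdot\nu/t\},\qquad\max\{0,\,-(a-b)\cdot\nu\},
\]
using the third one only if $u\in SBD^p(\Omega)$. On $\hat u$, the second energy is less than $2\eps$ and the third is zero. We obtain $v\in\calP(\Omega)$ with $\Hn(\overline{J_v}\cap\partial\Omega)=0$ and
\[
\int_\Omega\theta(|v-\hat u|)\,dx+\|e(v)-e(\hat u)\|_{L^p}+|\Hn(J_v)-\Hn(J_{\hat u})|<\eps .
\]
In addition, the set $G:=\{x\in J_v:[v]\cdot\nu_v<0\}$ satisfies $\Hn(G)<2\eps$, and $\int_G|[v]\cdot\nu_v|\,d\Hn<\eps$ if $u\in SBD^p(\Omega)$.

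The set $J_v$ is covered by finitely many non-overlapping $(n-1)$-simplexes, on each of which $[v]\cdot\nu_v$ agrees a.e. in $\Omega$ with an affine function. In each of them, the set of points of $\Omega$ where this function is negative differs from its closure by an $\Hn$-null set. Here we use $\Hn(\overline{J_v}\cap\partial\Omega)=0$. We subdivide finely, keep the simplexes $\Delta_i$ which meet these sets, and let $c_i>0$ be the maximum on $\Delta_i$ of the negative part of the affine function. By convergence of upper Riemann sums, for a sufficiently fine subdivision we have $\diam\Delta_i\le1$,
\[
[v]\cdot\nu_v+\sum_ic_i1_{\Delta_i}\ge0\quad\Hn\text{-a.e. on }J_v,\qquad\sum_i\Hn(\Delta_i)<2\eps ,
\]
and $\sum_ic_i\Hn(\Delta_i)<\eps$ if $u\in SBD^p(\Omega)$.

Let $z_i$ be given by Lemma \ref{rod} for $\Delta_i$, with $\sum_i\Ln(\{z_i\ne0\})<\eps$. Set $z:=\sum_ic_iz_i$ and $u_\eps:=v+z\in\calP(\Omega)$. As measures in $\Omega$,
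\[
[u_\eps]\cdot\nu_{u_\eps}\,\Hn\res J_{u_\eps}=[v]\cdot\nu_v\,\Hn\res J_v+\sum_ic_i\,\Hn\res\Delta_i\ge0 ,
\]
so $u_\eps$ satisfies \eqref{contact}. Furthermore $e(u_\eps)=e(v)$, $\Ln(\{u_\eps\ne v\})<\eps$, and
\[
\Hn(J_{u_\eps}\triangle J_v)\le\Hn(J_z)\le2(3n+1)\eps .
\]
If $u\in SBD^p(\Omega)$, then also $\|z\|_{L^1}\le(\diam\Omega+5)\eps$. The conclusion follows by taking $\eps=1/j$.
\end{proof}

The restriction $n\ge3$ is necessary. To show this we use two known results, valid for $p>1$ in a bounded connected Lipschitz set $A\subset\R^2$.
\begin{itemize}
\item If $u_j\to u$ in measure and $\|e(u_j)\|_{L^p(A)}+\mathcal H^1(J_{u_j})$ is bounded, then $\mathcal H^1(J_u)\le\liminf_j\mathcal H^1(J_{u_j})$ \cite[Theorem 1.1]{CC2}.
\item For $v\in GSBD^p(A)$ there are a rigid motion $R$ and a set $\omega\subset A$, with perimeter at most $c\,\mathcal H^1(J_v)$ and area at most $c\,\mathcal H^1(J_v)^2$, such that $\|v-R\|_{L^p(A\setminus\omega)}\le c\|e(v)\|_{L^p(A)}$. Here $c=c(A,p)$ \cite[Theorem 1.1]{CCS}.
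\end{itemize}

\begin{proposition}\label{counter}
Let $\Omega=B_3(0)\subset\R^2$ and $p\in(1,\infty)$. There is $u\in GSBD^p(\Omega)\cap L^1(\Omega;\R^2)$ satisfying \eqref{contact} with the following property. No sequence $u_j\in SBD^p(\Omega)$ satisfying \eqref{contact} converges to $u$ in measure with $e(u_j)\to e(u)$ in $L^p$ and $\mathcal H^1(J_{u_j})\to\mathcal H^1(J_u)$.
\end{proposition}
\begin{proof}
Let $\Delta:=[-\frac12,\frac12]\times\{\frac12\}$, and let $z_0$ be the field in \eqref{funnel} with $o=0$ and $\rho=\frac12$. The function
\[
z(x):=\sum_{i\ge0}2^iz_0(2^ix)
\]
is integrable. It is constant on each of countably many triangles, which have summable perimeters and accumulate only at $0$, and it vanishes elsewhere. Hence $z\in GSBD^p(\Omega)$ and $e(z)=0$. Away from the origin the divergences telescope. Thus $[z]\cdot\nu_z=1$ on $\Delta$, and $[z]\cdot\nu_z=0$ a.e. on the rest of $J_z$.

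Choose $\psi\in C^1_c(B_{1/4}((0,\frac12));[0,1])$ with $\alpha:=\int_\Delta\psi\,d\mathcal H^1>0$, and set
\[
u:=z-\psi\,e_2\,1_{\{x_2>1/2\}} .
\]
Then $u$ satisfies \eqref{contact}, vanishes outside $B_{3/4}$, and $\int_{B_1}\Tr e(u)\,dx=\alpha$.

Suppose that a sequence $u_j$ as in the statement exists, and let $A:=B_2\setminus\overline{B_1}$. Lower semicontinuity in $B_1$ forces $\mathcal H^1(J_{u_j}\cap A)\to0$. Since $e(u_j)\to0$ in $L^p(A)$, there are rigid motions $R_j$ and sets $\omega_j\subset A$, with area and perimeter tending to $0$, such that $\|u_j-R_j\|_{L^p(A\setminus\omega_j)}\to0$. As $u_j\to0$ in measure in $A$, the $R_j$ tend to $0$ in measure, hence uniformly. Therefore $\|u_j\|_{L^1(A\setminus\omega_j)}\to0$.

We slice $\omega_j$ by the circles $\partial B_r$, $r\in(1,2)$. For a.e. $r$ such that the slice has positive length, either it is the whole circle or its characteristic function has a jump. The measure of these two sets of radii is bounded by the area and by the perimeter of $\omega_j$, respectively. We can thus select $r_j\in(1,2)$ such that $\int_{\partial B_{r_j}}|u_j|\,d\mathcal H^1\to0$ and the Gauss--Green formula holds for $u_j$ on $B_{r_j}$. By \eqref{contact},
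\[
\int_{B_{r_j}}\Tr e(u_j)\,dx\le\Div u_j(B_{r_j})=\int_{\partial B_{r_j}}u_j\cdot\frac x{|x|}\,d\mathcal H^1\to0 .
\]
The left-hand side converges to $\alpha>0$, a contradiction.
\end{proof}

The function in Proposition \ref{counter} does not belong to $SBD(\Omega)$. The example therefore leaves open the planar version of Theorem \ref{contactthm} for $u\in SBD^p(\Omega)$.

\end{document}
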